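\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\artanh}{artanh}

\title{Plain Polar Coding for Strongly Secure Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The original polar wiretap scheme places frozen, random and message bits at the input of one polar transform. It is known to be weakly secure, and whether it can be reliable and strongly secure at the secrecy capacity has been an open problem. It is shown here that it can. For every binary-input degraded, or merely less noisy, wiretap channel and every $\beta<\frac12$, the scheme attains the difference of the symmetric capacities, with both the successive cancellation error probability and the unnormalized leakage of order $O(2^{-N^\beta})$. No chaining, hashing or secret key is used, and the threshold $\frac12$ is optimal. For symmetric channels, the secrecy capacity is achieved for every frozen vector and every message distribution. Next, arbitrary discrete memoryless wiretap channels are considered. With channel prefixing, a multilevel form of the scheme achieves their secrecy capacity in one block, with the same decay. The main tool is a threshold theorem that holds for individual polarized channels.
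\end{abstract}

\section{Introduction}

Information theoretic secrecy goes back to Shannon~\cite{Shannon}. Wyner~\cite{Wyner} found the secrecy capacity of degraded wiretap channels, and Csisz\'ar and K\"orner~\cite{CK} found it in general. Both proofs use random codes. Low-complexity schemes for binary-input degraded channels were obtained from Ar{\i}kan's polar codes~\cite{Arikan} by Koyluoglu and El Gamal~\cite{KE} and, concurrently, in~\cite{MV,HS}. In these \emph{plain} schemes, each input of a single polar transform is a frozen bit, a message bit or a fresh random bit. The main theorem of~\cite{KE} attains the rate $I(W_m)-I(W_e)$, where $W_m$ and $W_e$ are the channels to Bob and Eve, with leakage $o(N)$.

Strong secrecy asks for leakage $o(1)$. Mahdavifar and Vardy~\cite{MV} obtained it with a plain scheme, but could guarantee reliability only for a noiseless main channel. The obstacle is the set of indices that are neither reliable for Bob nor hidden from Eve. Later constructions avoid this set by adding a secret key~\cite{WG}, hashing~\cite{BTV}, a second coding layer~\cite{RRS}, or chaining over many blocks~\cite{SV,GB,CB}. Several of them cover general wiretap channels. For the plain scheme, Mahdavifar and Abbasi~\cite{MA} bound the leakage by $O(N^{\alpha})$ for some $\alpha\in(0,1)$, and state strong secrecy at capacity as an open problem. The recent plain design of Luzzi and Bioglio~\cite{LB} has vanishing leakage in total variation, again without a reliability guarantee.

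This work solves the problem. We keep the encoder, the decoder and the frozen set of~\cite{KE}, and change only the choice of the message positions. The rate and the error bound of~\cite{KE} are retained, while the leakage falls from $o(N)$ to $O(2^{-N^\beta})$ for every $\beta<\frac12$ (Theorem~\ref{thm:main}). The main channel need only be less noisy than Eve's. No plain scheme of positive rate allows $\beta>\frac12$, apart from noiseless or useless channels (Proposition~\ref{prop:converse}). We then remove the assumptions on the ordering and on the input alphabet, using a multilevel scheme (Theorem~\ref{thm:general}).

The proof has two parts. First, after boundedly many polarization steps, Bob's and Eve's channels are separated by two erasure channels (Theorem~\ref{thm:sep}). Such a separation was used as a sufficient condition for alignment in~\cite{RSH}; we show that it always occurs for degraded pairs. Pointwise thresholds for the erasure channel itself were proved in~\cite{OR}, and our potential function was suggested by the variance argument of~\cite{RP}. Second, freezing Bob's unreliable bits is shown to be harmless, even when Eve could decode them given the preceding bits. This part uses an inequality of Samorodnitsky~\cite{Sam}, Fourier smoothing as in~\cite{PB}, and the idea of amplifying a bound through minimum distance~\cite{KKMPSU}.

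\section{Notations}

All alphabets are finite, $\log$ is to base $2$, $h$ is the binary entropy, and $\logit z=\ln\frac{z}{1-z}$. The Hamming weight of a vector $c$ is $|c|$. A word $b\in\{-,+\}^n$ has $w(b)$ plus signs.

For a binary-input channel $W$ with uniform input $X$ and output $Y$, let $D$ be $\E[(-1)^X|Y]$ times an independent fair sign. The symmetric capacity $I(W)$ and the quantities
\[
Z(W)=\E\sqrt{1-D^2},\qquad \chi(W)=\E D^2,\qquad \mu(W)=1-\chi(W),\qquad \sigma(W)=\mu(W)\chi(W)
\]
depend only on the law of $D$. They satisfy the standard inequalities
\begin{equation}\label{eq:basic}
\chi/2\le I\le\chi,\qquad 1-I\le Z,\qquad \mu\le Z\le\sqrt{\mu}\le 1-\chi/2 .
\end{equation}

\section{Polar Codes}

Let $d_1\ge d_2$ be two independent copies of $|D|$, sorted. For the polarized channel $W^-$, the magnitude $|D|$ is $d_1d_2$. For $W^+$ it is
\begin{equation}\label{eq:plus}
d_\pm=\frac{d_1\pm d_2}{1\pm d_1d_2}\quad\text{with probability}\quad p_\pm=\frac{1\pm d_1d_2}{2}.
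\end{equation}
Put $a_j(W)=\E[D^{2j}(1-D^2)]$. Then \eqref{eq:plus} gives
\begin{equation}\label{eq:muplus}
\mu(W^+)=\E\frac{(1-d_1^2)(1-d_2^2)}{1-d_1^2d_2^2}=\sum_{j\ge0}a_j(W)^2 .
\end{equation}
In particular $\mu(W)^2\le\mu(W^+)\le\mu(W)$. Also $\chi(W^-)=\chi(W)^2$, $Z(W^+)=Z(W)^2$ and $Z(W^-)\le 2Z(W)-Z(W)^2$.

We index the $2^n$ bit-channels $W^b$ by words $b$, read from the left and ordered lexicographically with $-<+$. Let $f_b$ be the corresponding composition of $f_-(z)=2z-z^2$ and $f_+(z)=z^2$. Then
\begin{equation}\label{eq:bec}
Z(W^b)\le f_b(Z(W)),\qquad \mu(W^b)\ge f_b(\mu(W)),
\end{equation}
with equality for erasure channels. We use two known results.
\begin{itemize}
\item With uniform inputs and the frozen bits known, successive cancellation (SC) decoding fails with probability at most the sum of $Z(W^b)$ over the unfrozen indices~\cite{Arikan}.
\item The fraction of words with $Z(W^b)\le2^{-2^{0.4n}}$ tends to $I(W)$, and the fraction with $\chi(W^b)\le2^{-2^{0.4n}}$ tends to $1-I(W)$ (\cite{AT}, \cite[Cor.~19]{MV}). Symmetry is not needed, since only the law of $D$ matters.
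\end{itemize}

The first lemma concerns two erasure channels. For $0<x<y<1$, let
\[
J(x,y)=\int_{\logit x}^{\logit y}\frac{d\lambda}{|\lambda|+12}.
\]

\begin{lemma}\label{lem:bec}
For $b\in\{-,+\}^n$, put $m_b=\min\{f_b(x),1-f_b(y)\}$. Then $m_b\le2^{-nJ(x,y)/2}$. For every $a>0$ there is $c>0$ such that $\sum_b m_b^a\le2^{-cn}$ for large $n$.
\end{lemma}

\begin{IEEEproof}
Let $z_j=f_{b_1\cdots b_j}(z_0)$, $\lambda_j=\logit z_j$ and $E_j=d\lambda_j/d\lambda_0$. The map $z\mapsto1-z$ exchanges the two steps, so consider a plus step. It multiplies $E_j$ by $e_j=2/(1+z_j)\ge1$. Call it expanding if $z_j^2<\frac12$. In that case $e_j>1.17$ and $|\lambda_{j+1}|\le e_j|\lambda_j|+\ln3$. Otherwise $0\le\lambda_{j+1}\le\lambda_j-\ln2$. Hence $(|\lambda_0|+12)E_j-|\lambda_j|$, which starts at $12$, grows by at least $\ln 2$ in every step. Integrating over $\lambda_0$ gives
\[
\Gamma_b\triangleq\logit f_b(y)-\logit f_b(x)\ge nJ(x,y)\ln2 .
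\]
Since $m_b^2\le f_b(x)(1-f_b(y))\le e^{-\Gamma_b}$, the first claim follows.

A non-expanding plus step ends at $z\ge\frac12$, where a minus step is expanding, and conversely. So a word with $\nu$ sign changes has $E_n\ge1.17^{\nu/2}$. For a suitable $C$, words with more than $C\log n$ sign changes therefore have $\Gamma_b\ge n^2$. The remaining words number $2^{O(\log^2n)}$, and the first claim applies to each of them.
\end{IEEEproof}

Label the code positions by $\zeta\in\mathbb F_2^n$. The input bit $U_b$ equals $\langle c_b,X\rangle$, where $c_b$ is the evaluation vector of the monomial $\prod_{i:b_i=+}\zeta_i$. Write $n=t+n'$, and split an index as $qb$ with $q\in\{-,+\}^t$. A vector $c=\sum\alpha_{qb}c_{qb}$ has components $c^q=\sum_b\alpha_{qb}c_b$ of length $2^{n'}$. Wherever $c^q$ is nonzero, so is the corresponding group of $2^t$ entries of $c$. Thus
\begin{equation}\label{eq:comp}
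|c|\ge\max_q|c^q| .
\end{equation}

\begin{lemma}\label{lem:enum}
Fix $\gamma\in(0,\frac12)$ and $\epsilon>0$ with $(1-h(\gamma))(1-\epsilon)>2\epsilon$, and let $t=\lceil\epsilon n\rceil$. For $0<y<1$, let $\Cc(y)$ be spanned by the $c_{qb}$ for which
\[
1-f_q(y)\le2^{-3n}\qquad\text{or}\qquad w(b)\le\gamma n'.
\]
If $0\le z<2^{1-y}-1$, then $\sum_{c\in\Cc(y)}z^{|c|}\le2$ for large $n$.
\end{lemma}

\begin{IEEEproof}
Let $\Cc_0$ be spanned by the vectors satisfying the first condition, and $\Cc_1$ by the other generators. Write $z=z_1z_2$ with $z_1=2^{1-y}-1$ and $z_2<1$.

Let $F(S)$ be the dimension of the subcode of $\Cc_0$ supported in $S$. Let $\E_p$ average over sets containing each position independently with probability $p$. A coset of $\Cc_0$ has either $0$ or $2^{F(S)}$ words supported in $S$. So for every $c'$,
\[
\sum_{c\in\Cc_0}z_1^{|c+c'|}\le\E_{z_1}2^{F}\le2^{\E_{1-y}F}.
\]
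The second inequality is Samorodnitsky's~\cite{Sam}. It holds for every function with increments in $[0,1]$: treat one coordinate at a time, using $\log(1-z_1+z_12^{s})\le s\log(1+z_1)$ for $s\in[0,1]$.

Now $\E_{1-y}F$ is the information that an erasure channel of parameter $y$ reveals about the bits generating $\Cc_0$. By the chain rule it is at most $\sum_q2^{n'}(1-f_q(y))\le2^{-2n}$, where the sum is over the $q$ satisfying the first condition. With \eqref{eq:comp}, we obtain
\[
\sum_{c\in\Cc(y)}z^{|c|}\le2^{2^{-2n}}\sum_{c'\in\Cc_1}z_2^{\max_q|c'^q|}\le2^{2^{-2n}}\Phi^{2^t},\qquad \Phi=\sum_{c\in\mathrm{RM}}z_3^{|c|},\quad z_3=z_2^{2^{-t}}.
\]
Here RM is the Reed--Muller code of length $2^{n'}$ and order $\lfloor\gamma n'\rfloor$. Its rate is $\rho\le2^{-(1-h(\gamma))n'}$.

Assume $z>0$, and draw $c\in\mathrm{RM}$ with probability $z_3^{|c|}/\Phi$. By translation invariance, all its coordinates have the same mean $p$. Bounding $H(c)$ on an information set gives
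\[
\log\Phi=H(c)+2^{n'}p\log z_3\le\rho2^{n'}\big(h(p)+p\log z_3^{1/\rho}\big)\le\rho2^{n'}\log\big(1+z_3^{1/\rho}\big).
\]
Finally $2^{-t}/\rho\ge2^{\epsilon n}$ for large $n$, so $\Phi^{2^t}\to1$.
\end{IEEEproof}

\section{Separation of the Polarized Channels}

Call a pair $(W,V)$ \emph{separated} if $Z(W)<\mu(V)$. By \eqref{eq:bec}, every pair $(W^b,V^b)$ is then separated too, and Lemma~\ref{lem:bec} applies with any $Z(W)<x<y<\mu(V)$.

We compare channels through the function
\[
g_W(\tau)=\E\frac{D^2}{1-\tau^2D^2},\qquad|\tau|<1 .
\]
It determines the law of $D$, and
\begin{equation}\label{eq:Zint}
g_W(0)=\chi(W),\qquad Z(W)=1-\frac1\pi\int_{-1}^1\sqrt{1-\tau^2}\,g_W(\tau)\,d\tau .
\end{equation}
With $D$ drawn from $V$, define the positive operators
\[
L_V^-\psi(\tau)=\E[D^2\psi(\tau D)],\qquad
L_V^+\psi(\tau)=\E\left[\frac{(1-D^2)^2}{(1+\tau D)^3}\,\psi\Big(\frac{\tau+D}{1+\tau D}\Big)\right],
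\]
where terms with $|D|=1$ are zero in $L_V^+$.

Combining one copy of $W$ with one of $V$ gives the function $L_V^-g_W$ in a minus step and $g_V+L_V^+g_W$ in a plus step. The first formula is immediate. For the second, note that $(1-\tau^2)-(1-\tau^2)^2g(\tau)$ is the mean square error for a sign of prior mean $\tau$ sent over the symmetrized channel, and condition on the output of $V$. Changing one copy at a time yields
\begin{equation}\label{eq:diff}
g_{W^\pm}-g_{V^\pm}=(L_W^\pm+L_V^\pm)(g_W-g_V).
\end{equation}
So both steps preserve the order $g_W\ge g_V$. Moreover, if the values of $D$ move smoothly, then $\dot g_{V^\pm}=2L_V^\pm\dot g_V$.

Let $S_\lambda V$ be obtained from $V$ by replacing $D$ with $\tanh(\lambda\artanh D)$.

\begin{lemma}\label{lem:scale}
For $\lambda\ge1$ and every word $b$, we have $g_{(S_\lambda V)^b}\ge g_{S_\lambda(V^b)}$. If $1<\lambda<2$ and $\mu(V)>0$, there is $C$ such that $Z((S_\lambda V)^b)\le C\mu(V^b)$ for all $b$.
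\end{lemma}

\begin{IEEEproof}
Put $\ell_i=\artanh d_i$; the case $\ell_1=\infty$ is trivial. A minus step produces
\[
\artanh(d_1d_2)=\frac12\int_{\ell_1-\ell_2}^{\ell_1+\ell_2}\tanh s\,ds ,
\]
which grows by a factor of at least $\lambda$ when both $\ell_i$ are multiplied by $\lambda$. A plus step produces $\ell_1\pm\ell_2$. These values scale exactly, and the probability of the larger one does not decrease. This proves the first claim for one step, and \eqref{eq:diff} gives it for all words.

Write $(1-x)^{\lambda/2-1}=\sum_j\alpha_jx^j$. Then $\alpha_j=O(j^{-\lambda/2})$ is square summable. As $\cosh\lambda\ell\ge\cosh^\lambda\ell$, every channel $A$ satisfies
\[
Z(S_\lambda A)^2\le\big(\E(1-D^2)^{\lambda/2}\big)^2=\Big(\sum_j\alpha_ja_j(A)\Big)^2\le\mu(A^+)\sum_j\alpha_j^2
\]
by \eqref{eq:muplus}. Together with the first claim and \eqref{eq:Zint}, this proves the second claim for words ending in a plus sign. Taking $C\ge1/\mu(V)$ covers the empty word. Minus steps preserve the bound, since $f_-(\min\{1,Cz\})\le Cf_-(z)$ by concavity.
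\end{IEEEproof}

The next lemma provides a potential that gains in every step. Define
\[
u_V(\tau)=\E\frac{D^2(1-D^2)}{(1-\tau^2D^2)^2},\qquad\phi_V=u_V+\frac{\sigma(V)}8,\qquad\xi^-(V)=\mu(V),\qquad\xi^+(V)=\chi(V).
\]

\begin{lemma}\label{lem:pot}
For every $V$ and either sign, $\;2L_V^\pm\phi_V\ge\phi_{V^\pm}+\frac1{32}\,\xi^\pm(V)\,\sigma(V^\pm)$.
\end{lemma}

\begin{IEEEproof}
Let each magnitude $d=|D|$ move with speed $k(d)=d(1-d^2)/2$, keeping its probability. Then $\dot g_V=u_V$ and $\dot g_{V^\pm}=2L_V^\pm u_V$. Let $D^\pm$ belong to $V^\pm$. For a smooth, convex, nondecreasing $\psi$ on $[0,1]$, we claim that
\[
R^\pm(\psi)\triangleq\frac{d}{ds}\E\,\psi(|D^\pm|)-\E\,(k\psi')(|D^\pm|)\ge0 .
\]
For the minus step, this follows from $k(d_1)d_2+d_1k(d_2)\ge k(d_1d_2)$. For the plus step, the pair $(d_1,d_2)$ with $d_1<1$ contributes
\[
\dot p_+\big(\psi(d_+)-\psi(d_-)\big)+\sum_\pm p_\pm\big(\dot d_\pm-k(d_\pm)\big)\psi'(d_\pm),
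\]
and pairs with $d_1=1$ contribute zero. Here $\dot p_+\ge0$. Also $\dot d_+\ge k(d_+)$, because $\ell=\artanh d$ moves with the subadditive speed $\frac12\tanh\ell$. Use convexity of $\psi$ and differentiate the identity $\sum p_\pm d_\pm=d_1$. The contribution is then at least $\psi'(d_-)\,[k(d_1)-\sum p_\pm k(d_\pm)]$, which is nonnegative since $k$ is concave.

Applying the claim to $\psi(d)=d^2/(1-\tau^2d^2)-d^2$ and to $\psi(d)=d^2$ gives, for all $\tau$,
\begin{equation}\label{eq:R}
2L_V^\pm u_V-u_{V^\pm}\ge R^\pm(d^2)\ge0 .
\end{equation}
Below, $\mu,\chi,a_j$ refer to $V$. For the minus step, $L_V^-1=\chi$, and
\[
2\chi\sigma(V)-\sigma(V^-)=\mu^2\chi^2\ge\tfrac12\mu\,\sigma(V^-).
\]
With \eqref{eq:R}, this proves the lemma for that step.

For the plus step, let $\mu_{12}$ be the fraction inside the expectation in \eqref{eq:muplus}. Then $1/\mu_{12}=1+\omega_1+\omega_2$, where $\omega_i=d_i^2/(1-d_i^2)$ and $\dot\omega_i=\omega_i$. Hence $-\dot\mu_{12}=\mu_{12}(1-\mu_{12})$. It follows that $R^+(d^2)$ is the mean conditional variance of $(D^+)^2$ given $d_1,d_2$, that is,
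\[
R^+(d^2)=\E\frac{4d_1^2d_2^2(1-d_1^2)^2(1-d_2^2)^2}{(1-d_1^2d_2^2)^3}=\sum_{j\ge1}2j(j+1)(a_j-a_{j+1})^2 .
\]
Put $\kappa=\sum_{j\ge1}a_j^2=\mu(V^+)-\mu^2$. The $a_j$ are nonincreasing and summable, so
\[
\kappa=\sum_{j\ge1}j(a_j^2-a_{j+1}^2)\le2\sum_{j\ge1}ja_j(a_j-a_{j+1})\le\sqrt{2\kappa R^+(d^2)} .
\]
Thus $R^+(d^2)\ge\kappa/2$. By symmetry of $D$ and convexity, $L_V^+1\ge\E(1-D^2)^2=\mu-a_1$. Also $\sigma(V^+)\le\mu^2(1-\mu^2)+\kappa$. Therefore
\begin{align*}
8\big(2L_V^+\phi_V-\phi_{V^+}\big)&\ge4\kappa+2(\mu-a_1)\mu\chi-\mu^2(1-\mu^2)-\kappa\\
&=3\kappa+\mu^2\chi^2-2a_1\mu\chi\\
&\ge\kappa+\tfrac12\mu^2\chi^2\;\ge\;\tfrac14\chi\,\sigma(V^+),
\end{align*}
where we used $2a_1\mu\chi\le2a_1^2+\frac12\mu^2\chi^2$ and $a_1^2\le\kappa$.
\end{IEEEproof}

\begin{theorem}\label{thm:sep}
Let $g_W\ge g_V$ and $g_W\not\equiv g_V$.
\begin{enumerate}
\item[(a)] If $\inf_\tau(g_W-g_V)>0$, there is $n_0$ such that $(W^b,V^b)$ is separated for every $b\in\{-,+\}^{n_0}$.
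\item[(b)] For every $n_1$ there is $n_0\ge n_1$ such that $(W^b,V^b)$ is separated for every $b\in\{-,+\}^{n_0}$ that does not begin with $n_1$ minus signs.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:Zint}, $Z(W)<Z(V)$. If $|D|\in\{0,1\}$ for $V$, then $Z(V)=\mu(V)$ and we are done. So assume that $V$ has a magnitude in $(0,1)$; all its descendants then have one. Separation is inherited, so by K\"onig's lemma it suffices to find a separated prefix of each infinite word $b_1b_2\cdots$. In (b), this word contains a plus sign. Write $b^n$ for its prefix of length $n$.

\emph{Part (a).} Since $D$ takes finitely many values, we can choose $\lambda\in(1,2)$ with $g_{S_{\lambda^2}V}\le g_W$. Fix $s\in[1,\lambda]$, and put
\[
V_n=(S_sV)^{b^n},\qquad\delta_n=\frac{\partial g_{V_n}}{\partial\ln s},\qquad\Lambda_n=\inf_\tau\frac{\delta_n}{\phi_{V_n}},\qquad\xi_n=\xi^{b_{n+1}}(V_n).
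\]
For a channel $A$, the derivative of $g_{S_\lambda A}$ at $\lambda=1$ is
\[
v_A(\tau)=\E\left[\frac{2\artanh D}{D}\cdot\frac{D^2(1-D^2)}{(1-\tau^2D^2)^2}\right],
\]
where terms with $|D|\in\{0,1\}$ are zero. Lemma~\ref{lem:scale} gives $\delta_n\ge v_{V_n}$. Since $v_A\ge u_A+a_1(A)$, we have $\Lambda_0>0$. Since $\delta_{n+1}=2L_{V_n}^{b_{n+1}}\delta_n$, Lemma~\ref{lem:pot} shows that $\Lambda_n$ is nondecreasing and that
\begin{equation}\label{eq:gain}
\delta_{n+1}\ge\Lambda_n\phi_{V_{n+1}}+c_n\sigma(V_{n+1}),\qquad c_n=\Lambda_0\xi_n/32 .
\end{equation}

Suppose that $\Lambda_n\le\Lambda$ for all $n$. There is $C$ such that $(\Lambda+1)\phi_A\le v_A+C\sigma(A)$ for every channel $A$. Indeed, the terms of $(\Lambda+1)u_A$ with $2\artanh(D)/D\ge\Lambda+1$ are dominated by those of $v_A$. In the other terms $|D|$ is bounded away from $1$, so they total at most a constant times $\E[D^2(1-D^2)]\le\sigma(A)$. Hence
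\begin{equation}\label{eq:tail}
\delta_{n+1}\ge(\Lambda+1)\phi_{V_{n+1}}-C\sigma(V_{n+1}).
\end{equation}
The convex combination of \eqref{eq:gain} and \eqref{eq:tail} that cancels $\sigma$ gives $\Lambda_{n+1}\ge\Lambda_n+c_n/(C+c_n)$. So $\xi_n\to0$.

A minus step with $\mu<\frac14$ leaves $\chi>\frac12$, and a plus step with $\chi<\frac14$ leaves $\mu>\frac12$. The signs are therefore eventually constant. But along constant signs $\xi_n$ is positive and nondecreasing, a contradiction. Thus $\Lambda_n\to\infty$.

Now $\partial\logit\chi(V_n)/\partial\ln s=\delta_n(0)/\sigma(V_n)\ge\Lambda_n/8$ for each $s$. With $V'=S_\lambda V$, Fatou's lemma gives
\[
\logit\mu(V^{b^n})-\logit\mu(V'^{b^n})\to\infty .
\]
On the other hand, $g_W\ge g_{S_\lambda V'}\ge g_{V'}$. Lemma~\ref{lem:scale} and \eqref{eq:basic} give $Z(W^b)\le C'\mu(V'^b)$ and $1-Z(W^b)\ge\chi(V'^b)/2$ for every word $b$. So $\logit Z(W^{b^n})\le\logit\mu(V'^{b^n})+\ln(2C')$, and separation follows for large $n$.

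\emph{Part (b).} Let $\Delta_n=g_{W^{b^n}}-g_{V^{b^n}}\ge0$. A minus step squares each even moment of $D$, so it keeps distinct channels distinct. For a plus step from distinct channels with $g_A\ge g_B$, \eqref{eq:muplus} gives
\[
\mu(B^+)-\mu(A^+)=\sum_j\big(a_j(B)-a_j(A)\big)^2+2L_A^+(g_A-g_B)(0)>0 .
\]
Hence $\Delta_n\not\equiv0$ for all $n$, and $\Delta_n(0)>0$ immediately after a plus step.

Suppose first that the word consists of plus signs from some point on, and let $(A,B)$ be the pair at that point. Choose $\lambda\in(1,2)$ with $Z(A)<Z(S_\lambda B)$. After $j$ more steps, Lemma~\ref{lem:scale} bounds the ratio of Bob's $Z$ to Eve's $\mu$ by $C\,(Z(A)/Z(S_\lambda B))^{2^j}$, which tends to $0$.

Otherwise there are infinitely many minus signs. After the first plus step, $V^{b^n}$ has $\Pr\{D=0\}>0$, and $\Delta_n$ is positive on some interval $[-\eta,\eta]$. Both properties persist with the same $\eta$, by \eqref{eq:diff}. From then on, the least nonzero magnitude $d_*<1$ of $V^{b^n}$ is squared by minus steps and is not increased by plus steps. So some minus step has $d_*\le\eta$, and at that step
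\[
\inf_\tau\Delta_{n+1}\ge\Pr\{|D|=d_*\}\,d_*^2\min_{|\tau|\le\eta}\Delta_n(\tau)>0 .
\]
Part (a) now applies.
\end{IEEEproof}

\begin{corollary}\label{cor:sum}
If $W_e$ is degraded with respect to $W_m$ and $I(W_m)>I(W_e)$, there is $c>0$ such that, for large $N=2^n$,
\[
\sum_{b\in\{-,+\}^n}\min\{Z(W_m^b),I(W_e^b)\}\le N^{-c}.
\]
\end{corollary}

\begin{IEEEproof}
The function $d^2/(1-\tau^2d^2)-d^2$ is convex on $[-1,1]$, and $d^2$ is strictly convex. Jensen's inequality gives $g_{W_m}-g_{W_e}\ge\chi(W_m)-\chi(W_e)>0$. Apply Theorem~\ref{thm:sep}(a), \eqref{eq:bec} and Lemma~\ref{lem:bec}.
\end{IEEEproof}

Thus, for degraded channels, every index is reliable for Bob or hidden from Eve at a polynomial level. The next section obtains the much faster decay $2^{-N^\beta}$.

\section{Secure Transmission over Less Noisy Wiretap Channels}

Let $W_m$ and $W_e$ be binary-input channels with outputs $Y_m$ and $Y_e$. The channel $W_m$ is \emph{less noisy} than $W_e$ if $I(T;Y_m)\ge I(T;Y_e)$ for every Markov chain $T-X-(Y_m,Y_e)$. Degraded pairs are a special case. As in~\cite{KE}, the frozen set is
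\[
\Fc_m=\{b:Z(W_m^b)>2^{-N^\beta}/N\}.
\]
Alice puts a public vector on $\Fc_m$, a uniform message $M$ on a set $\Mc_N$, and fresh random bits elsewhere. She sends the polar transform of these bits, and Bob uses SC decoding. Both operations have complexity $O(N\log N)$.

\begin{theorem}\label{thm:main}
Let $W_m$ be less noisy than $W_e$, with $I(W_m)>I(W_e)$, and let $0<\beta<\frac12$. There are sets $\Mc_N\subseteq\Fc_m^c$ and frozen vectors such that
\[
\frac{|\Mc_N|}N\to I(W_m)-I(W_e),\qquad P_e=O(2^{-N^\beta}),\qquad I(M;Y_e^N)=O(2^{-N^\beta}).
\]
The same bounds hold on average over a uniform frozen vector known to everyone.
\end{theorem}

We first prove a coding result for several separated levels, which will also be used in the next section. Let $(B,Y_m,Y_e)$ be finite random variables, with $B=(B_1,\dots,B_r)$ uniform on $\{0,1\}^r$. Let $W_l$ and $V_l$ be the channels from $B_l$ to $(Y_m,B_1^{l-1})$ and to $(Y_e,B_1^{l-1})$. Take $N$ independent copies and apply the polar transform to each of the $r$ streams. This gives independent uniform bits $U_{(l,b)}$, ordered lexicographically, with bit-channels $W_l^b$ and $V_l^b$.

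\begin{proposition}\label{prop:code}
Suppose that every $(W_l,V_l)$ is separated, and that some value $y_0$ of $Y_e$ has positive probability given each value of $B$. Let $0<R<I(B;Y_m)-I(B;Y_e)$ and $0<\beta<\frac12$. For large $N$ there are disjoint index sets $\Mc$ and $\Fc$, with $|\Mc|\ge RN$, such that
\[
Z(W_l^b)\le2^{-N^\beta}\ \text{ for all }(l,b)\notin\Fc,\qquad I(U_\Mc;Y_e^N,U_\Fc)\le2^{-N^\beta}.
\]
\end{proposition}

\begin{IEEEproof}
Fix $\gamma\in(\beta,\frac12)$, then $\epsilon$ as in Lemma~\ref{lem:enum} with $\gamma(1-\epsilon)>\beta$, and then $a\in(0,1)$ with $\ln(1/a)>6/\epsilon$.

For small $\theta>0$, we can write
\[
P_{Y_e|B}=(1-\theta)^2P_{Y''|B}+\big(1-(1-\theta)^2\big)\mathbf 1_{y_0}
\]
for a channel $P_{Y''|B}$. Let $Y'$ be $Y''$ erased with probability $\theta$. Then $Y_e$ is obtained from $Y'$ by a second erasure of probability $\theta$, followed by replacing all erasures with $y_0$. Define $V_l''$ from $Y''$ as $V_l$ is defined from $Y_e$. By continuity, we may fix $\theta$ so that each $(W_l,V_l'')$ is separated and $R''\triangleq I(B;Y_m)-I(B;Y'')>R$. Fix $y_*\in(\frac12,1)$ with $y_*R''>R$.

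\textbf{The first $k$ steps:}
These act within blocks of $K=2^k$ copies. They produce one bit $U_p$ per block for each \emph{node} $p=(l,b)$, $b\in\{-,+\}^k$. Put $Z_p=Z(W_l^b)$, $\chi_p=\chi(V_l''^b)$ and $x_p=\max\{Z_p,K^{-2/a}\}$. Let $\Pc_M$ contain the nodes with $\max\{Z_p^a,\chi_p\}\le K^{-2}$. Put every other node in $\Pc_F$ if $\chi_p<Z_p^a$, and in $\Pc_R$ otherwise. Write $\Pc=\Pc_F\cup\Pc_M$. Lemma~\ref{lem:bec} and the rate of polarization give, as $k\to\infty$,
\[
\delta\triangleq\sum_{p\in\Pc}\chi_p+\sum_{p\notin\Pc_F}x_p^a\to0,\qquad\liminf\frac{|\Pc_M|}K\ge R''.
\]
Set $y_p=y_*$ on $\Pc_M$ and $y_p=x_p^a$ on $\Pc_R$. As $x\to0$, we have $J(x,y_*)\to\infty$ and $J(x,x^a)\to\ln(1/a)$. We can therefore fix $k$ so that $J(x_p,y_p)\ge6/\epsilon$ for all $p\notin\Pc_F$, and
\[
2\delta<2^{1-y_*}-1,\qquad16\delta\le\theta^2,\qquad\sum_{p\in\Pc_M}(y_p-x_p)>RK .
\]

Within one block, the chain rule and \eqref{eq:basic} give $I(U_\Pc;Y''^K)\le\delta$. This has two consequences.
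\begin{enumerate}
\item[(A)] For $p\in\Pc_M$, the channel from $U_p$ to $(Y'^K,U_{\Pc_F},(U_{p'})_{p'\in\Pc_M,\,p'<p})$ has $\chi\le2\delta$.
\item[(B)] For every nonzero linear form $\varphi$ in $U_{\Pc_R}$, the channel from $\varphi$ to $(Y'^K,U_\Pc)$ has $\chi\le1-\theta^2/4$.
\end{enumerate}
Claim (A) follows from $\chi\le2I$. For (B), put $\Xi=(\varphi,U_\Pc)$. The outputs $Y_j''$ are independent, so for each set $S$ of unerased positions,
\[
I(\Xi;Y''_S)\le\sum_{j\in S}I(Y_j'';\Xi,Y_1'',\dots,Y_{j-1}''),
\]
with equality for the full set. Averaging over $S$ gives
\[
I(\varphi;Y'^K,U_\Pc)\le I(\Xi;Y'^K)\le(1-\theta)I(\Xi;Y''^K)\le(1-\theta)(1+\delta)\le1-\theta/2 .
\]
Now use $\mu\ge(1-I)^2$ from \eqref{eq:basic}.

\textbf{Encoding:}
Let $N=K2^n$, $t=\lceil\epsilon n\rceil$ and $n'=n-t$. From now on, $U_p$ is the vector of the bits of node $p$ in the $2^n$ blocks. The remaining steps transform each $U_p$ separately. An index is thus a triple $(p,q,b)$, with $q\in\{-,+\}^t$ and $b\in\{-,+\}^{n'}$.

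For $p\notin\Pc_F$, call $(p,q)$ \emph{reliable} if $f_q(x_p)\le2^{-3n}$, and \emph{hidden} if $1-f_q(y_p)\le2^{-3n}$. By Lemma~\ref{lem:bec}, each pair has at least one of these properties. Define
\begin{align*}
\Fc&=\{(p,q,b):p\in\Pc_F,\text{ or }(p,q)\text{ is not reliable, or }w(b)\le\gamma n'\},\\
\Mc&=\{(p,q,b):p\in\Pc_M,\ (p,q)\text{ is reliable and hidden},\ \gamma n'<w(b)\le(1-\gamma)n'\}.
\end{align*}
For $p\in\Pc_M$, a fraction at least $y_p-x_p-o(1)$ of the words $q$ has both properties. Almost all words $b$ meet the weight condition. So $|\Mc|\ge RN$ for large $n$.

\textbf{Decoding:}
A minus step lowers $-\log Z$ by at most one, and a plus step doubles it. Every index outside $\Fc$ therefore has
\[
-\log Z\ge(3n-n')2^{w(b)}\ge d_0,\qquad d_0\triangleq2^{\gamma n'}.
\]
Since $\gamma(1-\epsilon)>\beta$, the ratio $d_0/N^\beta$ tends to infinity.

\textbf{Security:}
Let $\Sigma$ collect the bits of $\Fc\cup\Mc$ in nodes outside $\Pc_F$. Every linear form in $\Sigma$ can be written uniquely as $\sum_{p\notin\Pc_F}\langle c_p,U_p\rangle$, with $c_p\in\Cc(y_p)$. Split $\Sigma$ into $s=|\Pc_M|+1$ pieces: one for each node of $\Pc_M$, in order, and a last one for all of $\Pc_R$. Let $Q_1=(Y'^N,U_{\Pc_F})$. Obtain $Q_{i+1}$ from $Q_i$ by adding the whole vector $U_p$ of the $i$th node of $\Pc_M$. Parseval's identity gives
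\begin{equation}\label{eq:pars}
\E\big[2^{|\Sigma_i|}P(\Sigma_i|Q_i)\big]=\sum_\varphi\E\big[\,\E[(-1)^\varphi|Q_i]^2\big],
\end{equation}
where $|\Sigma_i|$ is the number of bits in $\Sigma_i$ and $\varphi$ ranges over its linear forms. Each term factors over the independent blocks.

For $i<s$, (A) and Lemma~\ref{lem:enum} bound \eqref{eq:pars} by $\sum_{c\in\Cc(y_*)}(2\delta)^{|c|}\le2$. For $i=s$, (B) shows that each block in which some $c_p$ is nonzero contributes a factor at most
\[
1-\theta^2/4\le e^{-4\delta}\le\prod_{p\in\Pc_R}e^{-4y_p}.
\]
For these nodes $y_p\le\frac1{16}$, so $e^{-4y_p}<2^{1-y_p}-1$. Lemma~\ref{lem:enum} then bounds \eqref{eq:pars} by
\[
\prod_{p\in\Pc_R}\ \sum_{c\in\Cc(y_p)}e^{-4y_p|c|}\le2^{rK}.
\]

Put $\theta_0=\theta^K$, and let $G$ be the event that $2^{|\Sigma_i|}P(\Sigma_i|Q_i)\le2^{\theta_0d_0/s}$ for all $i$. By Markov's inequality, $\Pr(G^c)\le s2^{rK-\theta_0d_0/s}$. For $i<s$, both $\Sigma_i$ and its condition are determined by $Q_{i+1}$. Conditioning successively on $Q_s,\dots,Q_1$ shows that the measure $\nu=\Pr\{\Sigma=\cdot\,,G\,|\,Q_1\}$ is at most $2^{\theta_0d_0-|\Sigma|}$ at every point. Its Fourier coefficients $\hat\nu(\varphi)=\E[(-1)^\varphi\mathbf 1_G|Q_1]$ hence satisfy
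\begin{equation}\label{eq:energy}
\sum_\varphi\hat\nu(\varphi)^2\le2^{\theta_0d_0}.
\end{equation}

We now use the second erasure. Let $\Tc$ be the set of blocks that it erases completely. It contains each block independently with probability $\theta_0$, and is independent of $(U,Y'^N)$. Eve's output can be generated from $\Tc$ and the values of $Y'$ outside $\Tc$. Form $\tilde U$ by adding fresh uniform bits to $U_p$, for every $p\notin\Pc_F$, in the blocks of $\Tc$. This does not change the joint law with $\Tc$ and the values of $Y'$ outside $\Tc$. It therefore suffices to bound the information about $\tilde U_\Mc$ in $\Tc$, $Q_1$ and the other bits of $\tilde\Sigma$.

The added bits turn $\nu$ into a measure $\tilde\nu$. Its Fourier coefficient is $\hat\nu(\varphi)$ if all $c_p$ vanish on $\Tc$, and zero otherwise. Suppose that $\varphi$ involves a message index $(p,q,b)$. Then $c_p^q$ is a nonzero polynomial of degree at most $(1-\gamma)n'$ in $n'$ variables. The Reed--Muller distance and \eqref{eq:comp} give $|c_p|\ge d_0$, so this coefficient survives with probability at most $e^{-\theta_0d_0}$.

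Let $\Pi$ average a measure over the message coordinates. Cauchy--Schwarz, Parseval and \eqref{eq:energy} give
\[
\E\|\tilde\nu-\Pi\tilde\nu\|_1^2\le\E\sum_{\varphi\text{ involving }\Mc}\hat{\tilde\nu}(\varphi)^2\le(2/e)^{\theta_0d_0}.
\]
The conditional law of $\tilde U_\Mc$ thus has mean total variation distance from uniform
\[
\Delta\le\Pr(G^c)+\tfrac12(2/e)^{\theta_0d_0/2}=2^{-\Omega(d_0)},
\]
as $s$, $K$ and $\theta_0$ are constants. By coupling and Fano's inequality, the leakage is at most $rN\Delta+h(\Delta)$. This is at most $2^{-N^\beta}$ for large $N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The less noisy condition makes $I(X;Y_m)-I(X;Y_e)$ concave in $\tau=\E(-1)^X$. In nats, the second derivatives of $I(X;Y)$ at $\tau$ and $-\tau$ average to $-g_W(\tau)$. Hence $g_{W_m}\ge g_{W_e}$, and the two functions differ because the symmetric capacities do.

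Take $n_1$ large and $n_0$ from Theorem~\ref{thm:sep}(b). Regard $N_0=2^{n_0}$ channel uses as one symbol. In the transform of length $N_0$, the indices beginning with $n_1$ minus signs form an initial segment. Append their bits to both outputs, and let $B$ consist of the remaining bits. All levels are then separated, and the difference of the two mutual informations is at least $N_0(I(W_m)-I(W_e)-2^{-n_1})$. Since $I(W_e)<1$, some output of $W_e$ is possible under both inputs; repeating it provides $y_0$.

Apply Proposition~\ref{prop:code} to $N/N_0$ symbols, with an exponent $\beta'\in(\beta,\frac12)$. Its bits are bits of the ordinary transform of length $N$. Let $\Fc_0$ be the indices descending from the appended bits. For large $N$, we have $\Fc_m\subseteq\Fc\cup\Fc_0$ and $\Mc\cap\Fc_m=\emptyset$. Consequently
\[
I(U_\Mc;Y_e^N|U_{\Fc_m})\le I(U_\Mc;Y_e^N,U_{\Fc\cup\Fc_0})\le2^{-N^\beta}.
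\]
The average SC error probability is at most $2^{-N^\beta}$ by the definition of $\Fc_m$. Some frozen vector therefore has error probability plus leakage at most $2\cdot2^{-N^\beta}$. This holds at each rate below $I(W_m)-I(W_e)$ for all large $N$. Letting the rate increase slowly with $N$ completes the proof.
\end{IEEEproof}

\begin{corollary}
If both channels are also symmetric, the scheme achieves the secrecy capacity $C(W_m)-C(W_e)$. The bounds of Theorem~\ref{thm:main} then hold for every frozen vector and every message distribution.
\end{corollary}

\begin{IEEEproof}
For less noisy channels the secrecy capacity is the maximum of $I(X;Y_m)-I(X;Y_e)$~\cite{CK}. By concavity and symmetry, the uniform input attains it. With ties broken at random, the SC error probability does not depend on the transmitted word~\cite{Arikan}. Translating the frozen vector or the message only permutes Eve's outputs. So the leakage does not depend on the frozen vector, and by concavity it is largest for a uniform message.
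\end{IEEEproof}

The range of $\beta$ cannot be enlarged, even with a different decoder. The argument is the usual one by row and column weights.

\begin{proposition}\label{prop:converse}
Let $I(W_m)<1$ and $I(W_e)>0$. For any plain scheme of rate bounded away from zero and any decoder, the error probability and the leakage, averaged over the frozen vector, are both at least $2^{-N^{1/2+o(1)}}$.
\end{proposition}

\begin{IEEEproof}
Some message index $b$ has $w(b)=n/2+O(\sqrt n)$. The bit $U_b$ is a sum of $2^{n-w(b)}$ code bits, so the leakage is at least $\frac12\chi(W_e)^{2^{n-w(b)}}$. If Bob is given all the other bits, he sees $U_b$ through a channel with Bhattacharyya parameter $Z_0=Z(W_m)^{2^{w(b)}}$. His error probability is at least $Z_0^2/4$.
\end{IEEEproof}

\section{Secure Transmission over General Wiretap Channels}

Now let the input alphabet be arbitrary, and assume no ordering of the two channels. The secrecy capacity is $C_s=\max[I(T;Y_m)-I(T;Y_e)]$ over Markov chains $T-X-(Y_m,Y_e)$~\cite{CK}.

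In an \emph{$r$-level plain scheme}, Alice fills $r$ polar transforms of length $N$ with frozen, message and random bits. At time $i$ she passes their outputs $B(i)\in\{0,1\}^r$ through a prefix channel $p(x|s_i,B(i))$, where $s_1^N$ is a fixed public sequence. Bob decodes the levels in order by SC decoding. The complexity is $O(rN\log N)$.

\begin{theorem}\label{thm:general}
For every discrete memoryless wiretap channel, every $0<R<C_s$ and every $0<\beta<\frac12$, there are $r$ and a prefix channel with the following property. For all large $N=2^n$, an $r$-level plain scheme has rate at least $R$, error probability $O(2^{-N^\beta})$ and leakage $I(M;Y_e^N)=O(2^{-N^\beta})$.
\end{theorem}

\begin{IEEEproof}
Let $T$ attain $C_s$. We reveal $T$ through many weak binary observations, and then stagger these so that all levels have the same statistics. The staggering is in the spirit of universal polar codes~\cite{HU}.

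Fix $\eta\in(0,1)$ with $(1-\eta^2)^2I(T;Y_m)>I(T;Y_e)$, and let $t_1,t_2,\dots$ cycle through the values of $T$. Generate signs $A_j$, conditionally independent of $(X,Y_m,Y_e)$ given $T$, with
\[
\E[A_j|T,A_1^{j-1}]=\eta F_j,\qquad F_j=\mathbf 1\{T=t_j\}-\Pr\{T=t_j|A_1^{j-1}\}.
\]
The $A_j$ are independent and uniform. By \eqref{eq:basic} and the chain rule, $\frac{\eta^2}2\sum_j\E F_j^2\le H(T)$. So the mean square error of each indicator $\mathbf 1\{T=t\}$ tends to zero, and $H(T|A_1^j)\to0$. Fix $j_0$ so large that $I_m=I(A_1^{j_0};Y_m)$ and $I_e=I(A_1^{j_0};Y_e)$ satisfy
\[
I_m-I_e>R,\qquad(1-\eta^2)^2I_m>I_e .
\]

For $j\notin[1,j_0]$, redefine $A_j$ to be an independent fair sign. Let $\Theta$ be independent and uniform on $\{1-r,\dots,j_0-1\}$. Identifying signs with bits, set
\[
S=(\Theta,A_1,\dots,A_\Theta),\qquad B_l=A_{\Theta+l}\quad(1\le l\le r),
\]
where the list in $S$ is empty if $\Theta\le0$. Then $B$ is uniform and independent of $S$. The prefix channel is the conditional law of $X$ given $(S,B)$, and $S$ is appended to both outputs.

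At every level $l$, the index $\Theta+l$ takes each value in $[1,j_0]$ with probability $1/(r+j_0-1)$. Hence
\[
I(W_l)=\frac{I_m}{r+j_0-1},\qquad I(V_l)=\frac{I_e}{r+j_0-1}.
\]
Choose $r$ with $r(I_m-I_e)/(r+j_0-1)>R$. All these channels have $|D|\le\eta$. For such a channel, the power series of $1-h((1-D)/2)$ gives $\chi\le(2\ln2)I\le\chi/(1-\eta^2)$, and also $\chi\le g\le\chi/(1-\eta^2)$. Therefore
\[
g_{W_l}-g_{V_l}\ge(2\ln2)\left[(1-\eta^2)I(W_l)-\frac{I(V_l)}{1-\eta^2}\right]>0 .
\]

Theorem~\ref{thm:sep}(a) provides one $n_0$ that works for all $r$ levels. Grouping $2^{n_0}$ channel uses gives $r2^{n_0}$ separated levels. Since $\eta<1$, the conditional law of $T$ given $(S,B)$ has the same support as $T$. So the required output $y_0$ exists.

Apply Proposition~\ref{prop:code} with an exponent in $(\beta,\frac12)$, and sum the Bhattacharyya parameters of the unfrozen indices. Both bounds then hold on average over $S_1^N$ and the frozen bits. These are independent of the message and the random bits, so some fixed choice of them satisfies both bounds.
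\end{IEEEproof}

\section{Discussion}

Plain polar codes under SC decoding were shown to be reliable and strongly secure on every binary-input less noisy wiretap channel. They attain the rate $I(W_m)-I(W_e)$, with the best exponent of $N$ that this class of codes allows. With prefixing and a constant number of levels, they approach the secrecy capacity of every discrete memoryless wiretap channel.

The results are asymptotic. The proofs give no useful bound on the block length needed for a given gap to capacity, and the number of levels in Theorem~\ref{thm:general} depends on that gap. For non-symmetric channels, the message is uniform and the frozen data are chosen by averaging, as in~\cite{KE}. Determining the finite-length scaling of the plain scheme under strong secrecy remains open.

\end{document}
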